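# Global Hölder solvability with interior Morrey data: a short proof without barriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hara recently proved that the Cauchy–Dirichlet problem for a divergence-form parabolic equation has a globally Hölder continuous solution when the domain satisfies the capacity density condition and the measure datum satisfies a Morrey condition on interior cylinders only. His proof rests on a strong barrier. We give a short proof that uses no barrier and quotes no boundary regularity theorem. The potential of one dyadic boundary layer is bounded by an absorption argument, and the layers are then summed. For small Morrey exponents, the proof also gives the endpoint Hölder exponent.

## 1. Introduction

Let $D\subset\mathbb R^n$, $n\ge2$, be a domain, let $0<T\le\infty$, and put $\Omega_T=D\times(0,T)$. Let $A$ be a measurable real matrix, not necessarily symmetric, with $A\zeta\cdot\zeta\ge|\zeta|^2$ and $|A\zeta|\le L|\zeta|$. For a locally finite signed Radon measure $\nu$ on $\Omega_T$, consider
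$$
\mathcal Hu:=\partial_tu-\operatorname{div}(A\nabla u)=\nu\ \text{ in }\Omega_T,\qquad
u=0\ \text{ on }(\partial D\times(0,T))\cup(D\times\{0\}).\tag{1}
$$
Weak solutions, subsolutions and supersolutions belong to $V_{\rm loc}$, that is, locally to $L^\infty_tL^2_x\cap L^2_tH^1_x$. They satisfy the equation or inequality in distributions. For $X=(x,t)$ and $Y=(y,s)$, write
$$
d(X,Y)=\max\{|x-y|,|t-s|^{1/2}\},\qquad Q_r(X)=B(x,r)\times(t-r^2,t),
$$
and put $\delta(X)=\min\{\operatorname{dist}(x,\partial D),\sqrt t\}$ on $\Omega_T$.

For compact $K\subset U$, let $\operatorname{cap}(K,U)$ be the infimum of $\int|\nabla\varphi|^2$ over $\varphi\in C_c^\infty(U)$ with $\varphi\ge1$ on $K$. The *capacity density condition* asks that, for some $\gamma>0$,
$$
\operatorname{cap}\big(\overline{B(\xi,r)}\setminus D,B(\xi,2r)\big)\ge\gamma\operatorname{cap}\big(\overline{B(\xi,r)},B(\xi,2r)\big)
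\qquad(\xi\in\partial D,\ r>0).\tag{2}
$$
The *interior Morrey condition* with exponent $0<\beta\le1$ is
$$
|\nu|(Q_r(X))\le Mr^{n+\beta}\qquad(X\in\Omega_T,\ 0<r<\delta(X)/4).\tag{3}
$$

**Theorem.** *There is $\kappa=\kappa(n,L,\gamma)>0$ with the following property. Assume (2), (3) and $R:=\sup_{\operatorname{supp}\nu}\delta<\infty$. Then (1) has a unique bounded weak solution $u\in V_{\rm loc}(\Omega_T)\cap C(\overline{\Omega_T})$. If $0<\alpha\le\beta$ and $\alpha<\kappa$, then for all $X,Y\in\overline{\Omega_T}$,*
$$
|u(X)|\le CMR^{\beta-\alpha}\min\{\delta(X),R\}^\alpha,\qquad
|u(X)-u(Y)|\le CMR^{\beta-\alpha}d(X,Y)^\alpha,\tag{4}
$$
*where $C=C(n,L,\gamma,\beta,\alpha)$. If $\nu=0$, then $u=0$.*

The choice $\alpha=\frac12\min\{\beta,\kappa\}$ gives Hara's theorem [H1, Theorem 1.1] in full, with $\alpha_{\rm ss}=\alpha_{\rm gh}=\alpha$ in his notation.

### Previous work

The difficulty is that (3) allows $\nu$ to have infinite mass near every lateral boundary point. To my knowledge, the only previous proof is that of [H1]. It proceeds as follows.

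1. A quantitative form of Ziemer's boundary estimate [Z] is established in [H2, Lemma 3.9 and Appendix A].
2. Infinitely many local supersolutions are glued, following Ancona [An], into a strong barrier $S\asymp\delta^\alpha$ with $\mathcal HS\ge c\delta^{\alpha-2}$ [H2, Theorem 4.1].
3. The ratio $u/S$ is bounded by a touching argument. This uses a comparison principle on unbounded domains and a lower bound for the solution of $\mathcal Hv=1$ [H1, Lemmas 2.1 and 2.4, Proposition 3.1].
4. The resulting boundary decay is matched with a separate interior estimate, and the measure is approximated [H1, Propositions 3.2 and 3.3].

Barriers also underlie the case of densities $|f|\le\delta^{\beta-2}$ in [H2] and the elliptic counterparts [H3, H4]. Earlier, Cho and Safonov [CS] used growth lemmas in place of barriers for unbounded right-hand sides, under a stronger exterior measure condition.

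### What is new

We replace steps 2 and 3 by one observation. Let $m$ be the supremum of the potential of the part of the datum lying in the layer $\{r/2<\delta\le r\}$. By the maximum principle, it suffices to estimate this potential on the layer itself. There, the nearby mass contributes at most $CMr^\beta$. The remaining mass contributes at most $\theta m$, with $\theta<1$, because the boundary is close. Hence
$$m\le CMr^\beta+\theta m,$$
and the resulting bounds $m\le CMr^\beta$ sum over dyadic layers.

A single oscillation iteration then treats interior, lateral and initial points together. Only a one-step form of the boundary estimate in step 1 is needed, and we prove it. Restating (3) in terms of sets makes the approximation of measures immediate. We also obtain $\alpha=\beta$ when $\beta<\kappa$, whereas [H1, Theorem 1.1] has exponents strictly below $\beta$.

The tools have precedents. Absorbing a supremum is a familiar way to bound torsion functions; compare [ABM, Theorem 5.1]. Lemma 1 below is a version of the classical arguments of [Mo, GZ, Z]. Boundary layers are summed in [H1, §7.4] for a homogenization problem, but the layer bound there is deduced from the barrier theory. No result of [H1]–[H4] is used below.

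## 2. Classical tools

Put $\Omega=D\times(0,\infty)$. Outside $\Omega_T$, extend $A$ by the identity and $\nu$ by zero. Extend $\delta$ to $\mathbb R^{n+1}$ by
$$\delta(X)=d(X,\mathbb R^{n+1}\setminus\Omega).$$
This function is $1$-Lipschitz for $d$. Diameters refer to $d$. Suprema, infima and oscillations of solutions are essential ones, and $\|\cdot\|$ is the norm of $L^\infty(\mathbb R^{n+1})$. We regard $H^1_0(D)$ as a subspace of $H^1(\mathbb R^n)$. Test functions that depend on a solution are justified, as usual, by Steklov averaging.

Besides the existence of energy solutions, we quote two classical results. Neither involves $D$, and their constants depend only on $n$ and $L$.

**Weak Harnack inequality** ([Mo], [Tr], [Li, Chapter VI]). If $v\ge0$ is a bounded supersolution of $\mathcal Hv=0$ in $Q_{4r}(X)$, then
$$
r^{-n-2}\int_{Q_r^-}v\le C\inf_{Q_r(X)}v,\qquad Q_r^-:=B(x,r)\times(t-5r^2,t-4r^2).\tag{WH}
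$$

**Aronson's upper bound** ([Ar]). The fundamental solution $\Gamma(X,Y)$ of $\mathcal H$ on $\mathbb R^{n+1}$ vanishes for $t\le s$. For $t>s$,
$$0\le\Gamma(X,Y)\le C(t-s)^{-n/2}e^{-|x-y|^2/(C(t-s))}.$$
In particular, $\Gamma(X,Y)\le Cd(X,Y)^{-n}$.

A *source* is a bounded measurable function $f\ge0$ with compact support in $\Omega$. Let $Gf$ be the unique energy solution
$$u\in C([0,\infty);L^2(D))\cap L^2_{\rm loc}([0,\infty);H^1_0(D))$$
of $\mathcal Hu=f$ in $\Omega$ with $u(\cdot,0)=0$ [LM, Chapter 3]. We extend it by zero to $\mathbb R^{n+1}$. The map $G$ is additive, and $u=Gf$ has three standard properties.

**(G1)** *We have $0\le u(X)\le C\int d(X,Y)^{-n}f(Y)\,dY$ a.e. In particular, $u$ is bounded.*

Testing with $u_-$ gives $u\ge0$. Let $U=\int\Gamma(\cdot,Y)f(Y)\,dY\ge0$ be the whole-space solution. Testing the equation for $u-U$ with $(u-U)_+$ gives $u\le U$.

**(G2)** *If $k\ge0$ and $u\le k$ a.e. on $\{f>0\}$, then $\|u\|\le k$.*

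Test with $(u-k)_+$. The source term vanishes, so $(u-k)_+=0$.

**(G3)** *We have $\mathcal Hu\le f$ in all of $\mathbb R^{n+1}$.*

For $0\le\varphi\in C_c^\infty(\mathbb R^{n+1})$, test with $\varphi\min\{u/\varepsilon,1\}$. Discard the nonnegative term $\varepsilon^{-1}\int_{\{u<\varepsilon\}}\varphi A\nabla u\cdot\nabla u$ and let $\varepsilon\to0$.

We say that $h$ has *zero Dirichlet data* in a cylinder $B\times I$ if $h=0$ at negative times and, for a.e. $t\in I$, we have $\zeta h(\cdot,t)\in H^1_0(D)$ for all $\zeta\in C_c^\infty(B)$. By (G1) and (G3), in any cylinder where $f=0$, the function $Gf$ is a bounded nonnegative subsolution with zero Dirichlet data.

The next lemma is the only place where (2) is used.

**Lemma 1.** *There is $\theta=\theta(n,L,\gamma)\in(\frac12,1)$ such that the following hold for all $X\in\mathbb R^{n+1}$ and $r>0$, with $Q_r=Q_r(X)$.*

*(a) If $h$ is a bounded solution of $\mathcal Hh=0$ in $Q_{4r}$, then $\operatorname{osc}_{Q_r}h\le\theta\operatorname{osc}_{Q_{4r}}h$.*

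*(b) If $r\ge4\delta(X)$ and $h\ge0$ is a bounded subsolution in $Q_{4r}$ with zero Dirichlet data, then $\sup_{Q_r}h\le\theta\sup_{Q_{4r}}h$.*

*Proof.* By scaling, take $r=1$.

(a) Apply (WH) to $\sup_{Q_4}h-h$ and to $h-\inf_{Q_4}h$, and add. This gives $\operatorname{osc}_{Q_4}h\le C(\operatorname{osc}_{Q_4}h-\operatorname{osc}_{Q_1}h)$.

(b) Let $k>\sup_{Q_4}h$ and $v=1-h/k$. Then $v$ is a supersolution, bounded away from zero, with $v\le1$. It suffices to prove
$$\int_{Q_1^-}v\ge c(n,L,\gamma)>0,\tag{5}$$
since we can then apply (WH) and let $k\downarrow\sup_{Q_4}h$.

If $t\le4$ or $B(x,\frac14)\cap D=\emptyset$, then $v=1$ a.e. on $B(x,\frac14)\times(t-5,t-4)$, and (5) holds. Otherwise, since $\delta(X)\le\frac14$, there is $\xi\in\partial D$ with $|x-\xi|\le\frac14$. Choose a standard cutoff
$$0\le\eta\in C_c^\infty\big(B(\xi,\tfrac12)\times(t-5,t-4)\big)$$
equal to $1$ on $\overline{B(\xi,\frac14)}\times J$, where $J$ is an interval of length $\frac12$. Testing with $\eta^2v^{-1/2}$ gives
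$$
\tfrac12\int\eta^2v^{-3/2}|\nabla v|^2\le2L\int\eta v^{-1/2}|\nabla v||\nabla\eta|+4\int v^{1/2}\eta|\partial_t\eta|.
$$
By Young's inequality, the left side is at most $C\int_{Q_1^-}v^{1/2}$. Since $v\le1$, it follows that
$$
\int|\nabla(\eta v)|^2\le C\int_{Q_1^-}v^{1/2}\le C\Big(\int_{Q_1^-}v\Big)^{1/2}.
$$
For a.e. $s\in J$, the function $h(\cdot,s)$ is a limit in $H^1(B(\xi,\frac12))$ of functions $\phi_j\in C_c^\infty(D)$. Each $\eta(\cdot,s)(1-\phi_j/k)$ is admissible for $\operatorname{cap}(\overline{B(\xi,\frac14)}\setminus D,B(\xi,\frac12))$. By (2) and integration over $J$, we get $\int|\nabla(\eta v)|^2\ge c(n)\gamma$. This proves (5). ∎

Define $\kappa$ by $\theta=64^{-\kappa}$, and fix $\alpha$ as in the Theorem. From now on, $C$ depends only on $n,L,\gamma,\beta,\alpha$.

## 3. The a priori estimate

We use the Morrey condition in the following form, for a measure $\mu\ge0$:
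$$
\mu(E)\le Mr^{n+\beta}\quad\text{for all }r>0\text{ and all Borel }E\subset\{\delta>r\}\text{ with }\operatorname{diam}E\le r.\tag{6}
$$
A set of diameter at most $\Lambda r$ can be cut by a grid into $C(n,\Lambda)$ pieces of diameter at most $r$. We refer to this as *cutting*.

**Lemma 2.** *Let $f$ be a source such that $f\,dX$ satisfies (6). Then, for all $r>0$ and $X\in\mathbb R^{n+1}$,*
$$
\|G(f\mathbf 1_{\{\delta\le r\}})\|\le CMr^\beta\qquad\text{and}\qquad\|G(f\mathbf 1_{Q_r(X)})\|\le CMr^\beta.
$$

*Proof. An interior piece.* Let $E$ be as in (6), and let $Z\in\mathbb R^{n+1}$. By (6) at scale $\min\{2\rho,r\}$, the integral of $f$ over $E\cap\{d(Z,\cdot)<\rho\}$ is at most $M\min\{2\rho,r\}^{n+\beta}$. Since $d^{-n}=n\int_d^\infty\rho^{-n-1}d\rho$, property (G1) gives
$$
\|G(f\mathbf 1_E)\|\le CM\int_0^\infty\min\{2\rho,r\}^{n+\beta}\rho^{-n-1}\,d\rho\le CMr^\beta.
$$
By cutting,
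$$
\|G(f\mathbf 1_E)\|\le CMr^\beta\quad\text{whenever }E\subset\{\delta>r/2\}\text{ and }\operatorname{diam}E\le64r.\tag{7}
$$

*One layer.* Let $g=f\mathbf 1_{\{r/2<\delta\le r\}}$ and $m=\|Gg\|$, which is finite by (G1). Take any $X$ with $\delta(X)\le2r$, put $Q=Q_{32r}(X)$, and split
$$Gg=G(g\mathbf 1_Q)+G(g\mathbf 1_{Q^c}).$$
The first term is at most $CMr^\beta$ by (7). The second lies between $0$ and $m$, and it is a subsolution in $Q$ with zero Dirichlet data. Lemma 1(b), with radius $8r$, therefore gives
$$Gg\le CMr^\beta+\theta m\quad\text{a.e. in }Q_{8r}(X).$$
These open cylinders cover $\{\delta\le r\}$: for a point $(y,s)$ of that set, take $X=(y,s+r^2)$. So the bound holds a.e. on $\{g>0\}$, and (G2) yields
$$m\le CMr^\beta+\theta m.$$
Hence $m\le CMr^\beta/(1-\theta)$.

*Summation.* Apply this bound with $r,r/2,r/4,\dots$ and add. Only finitely many layers meet $\operatorname{supp}f$, and $\sum_j2^{-j\beta}<\infty$. This proves the first assertion. The second follows from the first and (7), because
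$$\mathbf 1_{Q_r(X)}\le\mathbf 1_{\{\delta\le r\}}+\mathbf 1_{Q_r(X)\cap\{\delta>r\}}.\qquad∎$$

The second bound holds for every cylinder, whether or not it meets the boundary. The usual oscillation iteration can therefore be run at every point of $\mathbb R^{n+1}$.

**Lemma 3.** *Let $f$ be as in Lemma 2, with $f=0$ on $\{\delta>R\}$. Then $u=Gf$ has a continuous representative on $\mathbb R^{n+1}$ that vanishes outside $\Omega$ and satisfies*
$$\|u\|\le CMR^\beta,\qquad|u(X)-u(Y)|\le CMR^{\beta-\alpha}d(X,Y)^\alpha.\tag{8}$$

*Proof.* The first bound is Lemma 2 with $r=R$. Fix $X\in\mathbb R^{n+1}$, write $Q_r=Q_r(X)$, and set
$$
\omega(v,r)=\begin{cases}\operatorname{osc}_{Q_r}v,&r<4\delta(X),\\ \sup_{Q_r}|v|,&r\ge4\delta(X).\end{cases}
$$
This is a seminorm in $v$. For $v\ge0$, we have $\operatorname{osc}_{Q_r}v\le\omega(v,r)\le\sup_{Q_r}v$.

Given $r>0$, write $u=w+h$ with $w=G(f\mathbf 1_{Q_{64r}})$ and $h=G(f\mathbf 1_{Q_{64r}^c})\ge0$. If $4r\le\delta(X)$, then $Q_{4r}\subset\Omega$, and Lemma 1(a) gives
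$$\omega(h,r)=\operatorname{osc}_{Q_r}h\le\theta\operatorname{osc}_{Q_{4r}}h\le\theta\,\omega(h,64r).$$
Otherwise $16r>4\delta(X)$, and Lemma 1(b) gives
$$\omega(h,r)\le\sup_{Q_{16r}}h\le\theta\sup_{Q_{64r}}h=\theta\,\omega(h,64r).$$
Since $\|w\|\le CMr^\beta$ by Lemma 2, in both cases
$$\omega(u,r)\le\theta\,\omega(u,64r)+CMr^\beta.$$

Put $a(r)=r^{-\alpha}\omega(u,r)$. For $r\ge R$, the bound on $\|u\|$ gives $a(r)\le CMR^{\beta-\alpha}$. For $r<R$, the last inequality gives
$$a(r)\le64^{\alpha-\kappa}a(64r)+CMR^{\beta-\alpha}.$$
Iterate until the radius reaches or exceeds $R$. Since $\alpha<\kappa$, we obtain
$$\omega(u,r)\le CMR^{\beta-\alpha}r^\alpha\qquad\text{for all }X\text{ and all }r>0.\tag{9}$$

Two points at distance $\rho$ lie in a common open cylinder of radius $2\rho$. So (9) gives the Hölder bound in (8) for Lebesgue points of $u$, and hence a continuous representative satisfying it everywhere. If $X\notin\Omega$, then $\delta(X)=0$, and (9) shows that $\sup_{Q_r(X)}u\to0$ as $r\to0$. Thus $u(X)=0$. ∎

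## 4. Proof of the Theorem

**From (3) to (6).** Let $E\subset\Omega_T\cap\{\delta>r\}$ be compact and nonempty, with $\operatorname{diam}E\le r/10$. Let $(y,s)$ be a point of $E$ with largest time coordinate. For $s'\in(s,T)$ close to $s$, we have $E\subset Q_{r/5}(y,s')$ and $r/5<\delta(y,s')/4$. Hence $|\nu|(E)\le Mr^{n+\beta}$. By inner regularity and cutting, $|\nu|$ satisfies (6) with constant $CM$.

**Existence and estimates.** By treating $\nu_+$ and $\nu_-$ separately, we may assume $\nu\ge0$. We may also assume $\nu\neq0$. Choose nonempty compact sets $K_j\subset\Omega_T$ whose interiors increase to $\Omega_T$. Put $\varepsilon_j=\frac12\min_{K_j}\delta$, so that $\varepsilon_j\to0$. Let $\psi_j$ be a smooth probability density supported in $\{d(\cdot,0)\le\varepsilon_j\}$, and set
$$f_j=\psi_j*(\nu|_{K_j}).$$
Then $\int\varphi f_j\to\int\varphi\,d\nu$ for every $\varphi\in C_c(\Omega_T)$.

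For $Y\in K_j$ and $Z\in\operatorname{supp}\psi_j$, we have $\frac12\delta(Y)\le\delta(Y+Z)\le2\delta(Y)$. Hence $f_j$ is a source that vanishes on $\{\delta>2R\}$. Moreover, if $E$ is as in (6), then $K_j\cap(E-Z)$ lies in $\{\delta>r/2\}$ and has diameter at most $r$. By cutting,
$$\int_Ef_j=\int\nu\big(K_j\cap(E-Z)\big)\,\psi_j(Z)\,dZ\le CMr^{n+\beta}.$$

Thus Lemma 3 applies to $u_j=Gf_j$, uniformly in $j$. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly on $\mathbb R^{n+1}$ to a function $u$ that satisfies (8) and vanishes outside $\Omega$. Comparing $X$ with a nearest point outside $\Omega$ gives $|u(X)|\le CMR^{\beta-\alpha}\delta(X)^\alpha$. Together with (8), this proves (4) and the boundary conditions.

For $\zeta\in C_c^\infty(\Omega_T)$, testing with $\zeta^2u_j$ gives
$$
\int\zeta^2|\nabla u_j|^2\le C\int u_j^2\big(|\nabla\zeta|^2+|\zeta\,\partial_t\zeta|\big)+C\|u_j\|\int\zeta^2f_j.
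$$
The right side is bounded in $j$. Hence $\nabla u_j\rightharpoonup\nabla u$ in $L^2_{\rm loc}(\Omega_T)$, and $u\in V_{\rm loc}(\Omega_T)$. For $\varphi\in C_c^\infty(\Omega_T)$, we pass to the limit in
$$-\int u_j\,\partial_t\varphi+\int A\nabla u_j\cdot\nabla\varphi=\int f_j\varphi$$
and obtain $\mathcal Hu=\nu$.

**Uniqueness.** As in the elliptic case [H4], uniqueness follows from boundary decay. Let $z$ be the difference of two solutions in the stated class, and let $\varepsilon>0$. Extend $h=(z-\varepsilon)_+$ by zero to $W=\mathbb R^n\times(-\infty,T)$. It is a subsolution in $\Omega_T$, and by continuity it vanishes near each point of $W\setminus\Omega_T$. So it is a bounded subsolution in $W$ with zero Dirichlet data.

The cylinders $Q_r(X)$ with $X\in W$ and $r\ge4\delta(X)$ cover $W$, and $Q_{4r}(X)\subset W$. Lemma 1(b) gives $\sup_Wh\le\theta\sup_Wh$, so $h=0$. Letting $\varepsilon\to0$ gives $z\le0$, and the same argument applies to $-z$. ∎
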